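\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[A universal Type III degeneration]{A universal Type III degeneration of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a single polysnc K3 surface, with $20$ colors, whose smoothing induces every one-parameter Type III degeneration of K3 surfaces after a finite base change, whatever its polarization, monodromy, and periods. The same holds for multiparameter Type III degenerations, locally on a toric alteration of the base. No projective Kulikov model has this property. The main step turns a family of integral-affine spheres with parallel edges into a multiparameter Kulikov model, without subdividing the base. It also determines, up to scale, which matrices close to rank one count the triangles and squares of a Kulikov model.
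\end{abstract}

\maketitle
\tableofcontents

\section{Universal degenerations}

\begin{definition}\label{colored}
Let $S$ be a finite set. An {\it $S$-colored tiling} of a surface is a decomposition into triangles and squares, with edges colored by $S$, such that each triangle has one color, and each square has two distinct colors, opposite sides agreeing.
\end{definition}

We use the terminology of Engel \cite{engel}. Let $X_0=\bigcup_i (V_i,\sum_j D_{ij})$ be a union of smooth rational surfaces, glued along anticanonical cycles, whose dual complex $\Gamma(X_0)$ is an $S$-colored tiling of $\bS^2$ with embedded tiles. A {\it Kulikov model} with central fiber $X_0$ is a proper, relatively $K$-trivial smoothing $X\to\Delta^S$ over a polydisk, with local equations $xy=u_s$ along an edge, $xyz=u_s$ at a triangle, and $xy=u_s$, $zw=u_r$ at a square. Here $s,r$ are the relevant colors. Its general fiber $X_u$ is a K3 surface. It is not assumed projective.

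We need two results of {\it loc.\,cit.}

\begin{enumerate}
\item[(A)] Suppose that for every edge of $\Gamma(X_0)$,
\begin{equation}\label{tp}
D_{ij}^2+D_{ji}^2=-\#\{\textrm{triangles containing the edge}\}.
\end{equation}
Then a locally trivial deformation of $X_0$ is the central fiber of a Kulikov model \cite[Thm.~2.5, Exer.~3.5, Cor.~3.12]{engel}. \smallskip
\item[(B)] Given a Kulikov model, there are a primitive isotropic class $\delta\in H^2(X_u,\bZ)$ and {\it monodromy vectors} $\lambda_s\in\Lambda\coloneqq\delta^\perp/\delta$, such that the logarithm of the monodromy about $u_s=0$ is
$$N_{\lambda_s}(x)=(x\cdot\lambda_s)\delta-(x\cdot\delta)\lambda_s.$$
The number of triangles of color $s$ is $\lambda_s^2$, and the number of squares of colors $s\neq r$ is $\lambda_s\cdot\lambda_r$ \cite[Prop.~3.17]{engel}.
\end{enumerate}

The lattice $\Lambda$ is even and unimodular, of signature $(2,18)$.

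\begin{notation}
Fix an integral isotropic class $\delta'$ with $\delta\cdot\delta'=1$. Scale the holomorphic $2$-form so that $\Omega\cdot\delta=1$, and let $z\in\Lambda_\bC$ be the class of $\delta'-\Omega$. Since $\Omega^2=0$, the vector $z$ determines $\Omega$.
\end{notation}

On a Kulikov model, a generator of $\omega_{X/\Delta^S}$ is a section of the Deligne extension. Its period over the vanishing torus $\delta$ tends to a nonzero residue. Hence
\begin{equation}\label{canonical}
z=\frac{1}{2\pi i}\sum_{s\in S}\lambda_s\log u_s+(\textrm{holomorphic on }\Delta^S).
\end{equation}

\begin{definition}
A {\it Type III degeneration} over $\Delta^r$ is a smooth family of K3 surfaces $Y\to(\Delta^*)^r$, with a primitive isotropic class $\delta$ and vectors $\mu_1,\dots,\mu_r\in\delta^\perp/\delta$, such that:
\begin{enumerate}
\item the monodromies are $\exp N_{\mu_j}$,
\item $z-\frac{1}{2\pi i}\sum_j\mu_j\log t_j$ extends holomorphically to $\Delta^r$, and
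\item $(\sum_j c_j\mu_j)^2>0$ for all nonzero $c\in\bR_{\geq0}^r$.
\end{enumerate}
\end{definition}

\begin{example}
Every one-parameter Type III Kulikov model defines a Type III degeneration \cite{fs}. By the nilpotent orbit theorem \cite{schmid}, so does every polarized family over $(\Delta^*)^r$ with unipotent monodromies whose logarithms all have nonzero square.
\end{example}

\begin{definition}\label{universal}
A Kulikov model $X\to\Delta^S$ {\it induces} a smooth family of K3 surfaces $Y\to U$ along a map $\varphi\colon U\to(\Delta^*)^S$ if the integral variations of Hodge structure of $Y$ and $\varphi^*X$ are isometric. By the Torelli theorem \cite{br}, we then have $Y_t\simeq X_{\varphi(t)}$ for all $t\in U$.

We call $X$ {\it universal} if every Type III degeneration over $\Delta$, after a finite base change and shrinking, is induced along a holomorphic arc $\varphi\colon(\Delta,0)\to(\Delta^S,0)$.
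\end{definition}

\begin{example}\label{necessary}
A one-parameter Kulikov model is far from universal. Its monodromy vector is a multiple of a primitive vector of some norm $2k$. The integer $k\geq1$ is unchanged by base change, and all values occur \cite{fs}.

More generally, the $\lambda_s$ of a universal model must span $\Lambda_\bQ$. Indeed, if $0\neq\gamma\in\Lambda$ is orthogonal to all of them, then $\exp(2\pi i\,z\cdot\gamma)$ has the same limit $c$ along every arc. But the limiting periods of one-parameter Kulikov models with monodromy vector $\mu$ vary in an open subset of ${\rm Hom}(\mu^\perp,\bC^*)$ \cite{fs}, and a very general one takes the value $c$ on no nonzero vector.

In particular, a universal model has at least $20$ colors. It is not projective, as an ample class would give a nonzero vector orthogonal to every $\lambda_s$.
\end{example}

\begin{theorem}\label{main}
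There is a Kulikov model $X\to\Delta^{20}$ with the following properties.
\begin{enumerate}
\item\label{m1} $X$ is universal.
\item\label{m2} If $Y\to\Delta^*$ is a polarized Type III degeneration, then after a finite base change and shrinking, $Y$ is isomorphic over $\Delta^*$ to the pullback of $X$ along an arc through the origin.
\item\label{m3} Let $Y$ be a Type III degeneration over $\Delta^r$. After a base change $t_j\mapsto t_j^N$ and a toric modification of the base, every point over $0$ has a neighborhood $U$ with a holomorphic map to $\Delta^{20}$, along which $X$ induces $Y$ away from the boundary divisor of $U$.
\end{enumerate}
\end{theorem}

Thus one surface $X_0$ is a limit of K3 surfaces along every arc into every Type III cusp, in the moduli spaces of all degrees. The construction also gives a converse to (B) for narrow cones, with any number of colors.

\begin{theorem}\label{gram}
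There is an absolute constant $\eta>0$ with the following property. Let $G=(G_{sr})_{s,r\in S}$ be a symmetric matrix of positive rational numbers, such that
$$\left|\frac{G_{sr}}{\sqrt{G_{ss}G_{rr}}}-1\right|<\eta\quad\textrm{for all }s,r\in S.$$
Then $m^2G=(\lambda_s\cdot\lambda_r)$ for some $m\in\bZ_{>0}$ and some Kulikov model over $\Delta^S$, if and only if the quadratic space $\bQ^S/\ker G$ embeds in $\Lambda_\bQ$.
\end{theorem}

Both theorems are proven in Section \ref{sec:example}.

\begin{example}
For $n\gg0$, the matrix $\left(\begin{smallmatrix}n+1&n\\n&n+1\end{smallmatrix}\right)$ occurs up to scale. So the counts of triangles and squares can violate the Hodge index inequality $\lambda_1^2\lambda_2^2\leq(\lambda_1\cdot\lambda_2)^2$, which holds for projective models.
\end{example}

\begin{remark}
Kulikov \cite{kul} and Persson--Pinkham \cite{pp} produce a model for each one-parameter degeneration separately, and Friedman--Scattone \cite{fs} classify the infinitely many types which result. Engel \cite{engel} develops the multiparameter theory, and gives examples with $4$ and $10$ colors, whose Gram matrices have one positive eigenvalue. We pass between Kulikov models and integral-affine spheres as in \cite{ks,ghk,ef,aet}.

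Our tilings are fine mixed subdivisions in the sense of \cite{hs}, with unimodular cells. The general theorems on semistable reduction \cite{kkms,ak,alt} give unimodular subdivisions after modifying the base. This would break the monodromy cone into pieces, whereas Theorem \ref{main} needs one cone meeting every orbit of positive rays.

A precedent for the theorem is Verbitsky's ergodicity theorem \cite{verb}, by which a very general K3 surface appears in the Kuranishi family of any other. We follow him in using Ratner's theorem, for part (\ref{m3}). One-parameter degenerations correspond to rational vectors, whose orbits are discrete, so ergodicity does not apply to them.

We do not classify all monodromy cones: we do not know whether Theorem \ref{gram} holds without the bound $\eta$. Nor do we treat Type II degenerations.
\end{remark}

\section{Polygonal spheres}

Areas are normalized so that a basic lattice triangle has area $1$.

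\begin{definition}
The {\it $I_1$ singularity} is obtained from $\bR^2$ by deleting the sector spanned by $(c,1)$ and $(c+1,1)$, and gluing its sides by $(x,y)\mapsto(x+y,y)$. The result is independent of $c$. An {\it integral-affine sphere} $B$ is $\bS^2$ with an atlas, away from finitely many $I_1$ singularities, whose transition maps lie in $\SL_2(\bZ)\ltimes\bR^2$.
\end{definition}

Recall that the {\it pseudofan} of an anticanonical pair $(V,\sum D_j)$ is glued from basic cones, with primitive rays $v_j$ satisfying $v_{j-1}+v_{j+1}=-D_j^2v_j$. Blowing up a corner inserts the ray $v_j+v_{j+1}$, see \cite[Sec.~1.2]{ghk}. The $I_1$ singularity is the pseudofan of $\bP^1\times\bP^1$, blown up at one smooth point of its toric boundary.

\begin{definition}
A {\it polygonal sphere} is an integral-affine sphere $B$, with a decomposition into embedded convex polygons whose edges have rational slope. Singular points are vertices, and angles equal to $\pi$ are allowed.

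For a cell $P$, let $e_1,\dots,e_n$ be its edges in counterclockwise order, with primitive tangent vectors $v_1,\dots,v_n$. A {\it length function} assigns a number $\ell(e)$ to each edge of $B$, so that
$$\textstyle\sum_i\ell(e_i)v_i=0\quad\textrm{for every cell }P.$$
\end{definition}

If $\ell\geq0$, let $P(\ell)$ be the possibly degenerate convex polygon with sides $\ell(e_i)v_i$. If $\ell>0$, these polygons glue to a polygonal sphere $B(\ell)$, with the same local system of tangent lattices and the same cones at the vertices as $B$. The total area of the $P(\ell)$ is a quadratic form $\langle\ell,\ell\rangle$ on the vector space of length functions.

\begin{definition}
A colored tiling of a lattice polygon is {\it unimodular} if its tiles are lattice triangles of area $1$ and lattice parallelograms of area $2$. We also regard a point, or a primitive segment with one color, as unimodularly tiled.
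\end{definition}

We add colors one at a time, each on a much larger scale than the last. The earlier colors cross the new one along the following paths.

\begin{lemma}\label{paths}
Let $Q$ be a rational convex polygon with sides $e_i$ and primitive tangent vectors $v_i$ as above. Let $b_i$ be the midpoint of $e_i$, and let $o$ be a rational interior point. There are embedded polygonal paths $\gamma_i$ from $o$ to $b_i$, with rational vertices, such that:
\begin{enumerate}
\item the $\gamma_i$ meet each other only at $o$, and $\gamma_i$ meets $\partial Q$ only at $b_i$,
\item each segment of $\gamma_i$ is a positive multiple of some $u\in\bZ^2$ with $\det(u,v_i)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U_i=\{u\in\bZ^2:\det(u,v_i)=1\}$ is an arithmetic progression with difference $v_i$. The cones spanned by consecutive terms cover the open half-plane $H_i=\{\det(\,\cdot\,,v_i)>0\}$.

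Choose arguments $\phi_1\leq\dots\leq\phi_n\leq\phi_1+2\pi$ of the $v_i$, so that $H_i$ consists of the vectors with argument in $(\phi_i-\pi,\phi_i)$. By convexity, $b_i-o$ has an argument $\beta_i$ in this interval, and
$$\beta_1<\dots<\beta_n<\beta_1+2\pi.$$
The arguments of $U_i$ accumulate at $\phi_i$ from below. So we can choose $u_i\in U_i$ whose arguments $\alpha_i\in(\phi_i-\pi,\phi_i)$ satisfy the same strict inequalities.

Let $\chi\colon\bR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. In polar coordinates $(\rho,\theta)$ about $o$, consider the arcs
$$\theta=\beta_i+\chi(\epsilon\log\rho)(\alpha_i-\beta_i),\qquad 0<\rho\leq|b_i-o|.$$
They are disjoint, because the inequalities survive convex combination. For small $\epsilon$, the $i$th arc agrees with the segment $[o,b_i]$ outside a small disk. Its tangent makes an angle $O(\epsilon)$ with the radial direction, and therefore lies in $H_i$. Near $o$, it is a segment in the direction $u_i$.

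Keep a short initial segment of each arc, with rational endpoint. The remaining arcs are compact and disjoint. Approximate the $i$th by a rational polygonal path with directions in $H_i$. Then replace each of its segments by a fine zigzag in two consecutive directions of $U_i$. The function $\det(\,\cdot\,,v_i)$ strictly increases along the resulting path $\gamma_i$. Hence $\gamma_i$ is embedded, and reaches the line through $e_i$ only at $b_i$. The rest of (1) holds when the approximations are close enough.
\end{proof}

\begin{lemma}\label{add}
Let $\ell'\geq0$ and $\ell>0$ be integral length functions, and suppose $P(\ell')$ has a unimodular colored tiling. For all sufficiently divisible $m$, the polygon $P(\ell'+m\ell)$ has a unimodular tiling with one new color $s$. The colors along a side $e$ are $m\ell(e)/2$ copies of $s$, then the old sequence of colors along $e$, then $m\ell(e)/2$ copies of $s$.
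\end{lemma}

\begin{proof}
Apply Lemma \ref{paths} to $Q=P(\ell)$, put $o$ at the origin, and dilate by $m$. For $m$ sufficiently divisible, $m\gamma_i$ is a lattice path whose steps $u$ all satisfy $\det(u,v_i)=1$. These paths cut $mQ$ into simple lattice polygons $R_i$, where $R_i$ lies between $m\gamma_i$ and $m\gamma_{i+1}$. Triangulate each $R_i$ using all of its lattice points. By Pick's formula the triangles have area $1$. Give them color $s$.

Let $p_0,\dots,p_n=p_0$ be the vertices of $P(\ell')$, with $p_i-p_{i-1}=\ell'(e_i)v_i$. Consider the pieces
$$P(\ell'),\qquad R_i+p_i,\qquad m\gamma_i+[p_{i-1},p_i].$$
The last is tiled by parallelograms, each spanned by a step $u$ and a unit edge $v_i$ of $P(\ell')$. These have area $2$. Color their sides by $s$ and by the old color of the unit edge. (If $p_{i-1}=p_i$, the two neighboring polygons are glued directly.)

The pieces glue to an abstract disk with a map to $\bR^2$. The map preserves orientation on every tile, and takes the boundary homeomorphically to $\partial P(\ell'+m\ell)$. So it has degree one, and is a homeomorphism onto $P(\ell'+m\ell)$.
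\end{proof}

\begin{theorem}\label{realize}
Let $\ell_1,\dots,\ell_k$ be integral length functions on a polygonal sphere, with $\ell_s>0$ for $s\geq2$. Suppose either that $\ell_1>0$, or that $k\geq2$ and each $P(\ell_1)$ is a point or a primitive segment. There are positive integers $m_1=1,m_2,\dots,m_k$ and a Kulikov model $X\to\Delta^k$ such that:
\begin{enumerate}
\item\label{r1} $\lambda_s\cdot\lambda_r=\langle m_s\ell_s,m_r\ell_r\rangle$ for all $s,r$.
\item\label{r2} For $a\in\bZ_{>0}^k$, the pullback of $X$ along $u_s=t^{a_s}$ is resolved by a one-parameter Kulikov model, with monodromy vector $\sum a_s\lambda_s$ and integral-affine dual complex $B(\sum a_sm_s\ell_s)$.
\end{enumerate}
Such a model also exists if the $m_s$ are replaced by any positive multiples.
\end{theorem}

\begin{proof}
Tile each $P(\ell_1)$ in color $1$. Then apply Lemma \ref{add} for $s=2,\dots,k$, using the same $m_s$ on all cells. The sequence of colors along an edge is a palindrome depending only on the edge. So the tilings of the cells glue to a unimodular colored tiling $\Gamma$ of $B(\sum m_s\ell_s)$, with embedded tiles.

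The edges of $\Gamma$ at a vertex cut its tangent cone into basic cones. At a nonsingular vertex, we get the fan of a smooth toric surface. At an $I_1$ singularity, this subdivision and the standard pseudofan have a common refinement into basic cones. So it is the pseudofan of a pair obtained from the standard one by corner blow-ups and blow-downs. Glue these pairs $(V_i,\sum_jD_{ij})$ according to $\Gamma$.

Let $v$ be the vector along an edge from $i$ to $j$, and let $v_\pm$ be the neighboring rays at $i$. Then $v_++v_-=-D_{ij}^2v$. The corresponding ray at $j$ is $v_\pm-v$ if the tile on that side is a triangle, and $v_\pm$ if it is a parallelogram. If $\tau$ of the two tiles are triangles, the relation at $j$ reads
$$v_++v_--\tau v=D_{ji}^2v.$$
This gives (\ref{tp}). By (A), there is a Kulikov model $X$ with $\Gamma(X_0)=\Gamma$.

For $a\in\bR_{>0}^k$, stretch every edge of color $s$ by $a_s$. Each tile closes up and keeps its orientation. By the degree argument of Lemma \ref{add}, we obtain a tiling $\Gamma(a)$ of $B(\sum a_sm_s\ell_s)$. Its triangles have area $a_s^2$ and its parallelograms have area $2a_sa_r$. By (B), the total area is $(\sum a_s\lambda_s)^2$, which proves (\ref{r1}). For integral $a$, subdividing $\Gamma(a)$ into copies of the original tiles (up to sign) gives a unimodular colored tiling with $m_s$ replaced by $a_sm_s$. This gives the last assertion.

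For (\ref{r2}), the pullback is toroidal, with dual complex $\Gamma(a)$. A triangulation using all lattice points gives a crepant resolution. It is a Kulikov model, with logarithm of monodromy $\sum a_sN_{\lambda_s}$. The integral-affine structure on its dual complex is defined by the self-intersections of its double curves.

For curves lying over $D_{ij}$, these numbers depend only on the triangulation, and on the degrees on $D_{ij}$ of the branches of the divisor $\prod u_s=0$ in $X$. Those degrees are $D_{ij}^2$, $D_{ji}^2$, and integers determined by the shapes and colors of the two adjacent tiles. They agree with the degrees in the toric family defined by the same two tiles, placed side by side in a chart of $B(\sum m_s\ell_s)$. In that family the affine structure is the one from the plane. So the dual complex is $B(\sum a_sm_s\ell_s)$.
\end{proof}

\section{Integrality of monodromy vectors}

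A Gram matrix locates the $\lambda_s$ only up to a rational isometry, whereas the invariant $k$ of Example \ref{necessary} depends on the lattice. We recover the lattice from the following result of Engel--Friedman \cite[Prop.~3.14]{ef}, see also \cite{aet}.

\begin{enumerate}
\item[(C)] Let $Y\to\Delta$ be a Type III Kulikov model with monodromy vector $\lambda$, whose dual complex $B$ has only $I_1$ singularities. Let $(M,\omega)\to B$ be the associated Lagrangian torus fibration, with an irreducible nodal fiber over each singular point. There is a diffeomorphism $M\to Y_t$ which, up to signs, takes the fiber class to $\delta$, and $[\omega]$ to $\lambda$ modulo $\bR\delta$.
\end{enumerate}

Here $\omega=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2$ in affine coordinates $x_i$ and angles $\theta_i\in\bR/\bZ$.

\begin{definition}
An integral-affine sphere is a {\it lattice sphere} if its nonsingular part has a compatible atlas with transition maps in $\SL_2(\bZ)\ltimes\bZ^2$. The singular points need not be lattice points.
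\end{definition}

\begin{proposition}\label{integral}
In the setting of Theorem \ref{realize}, let $c_s\in\bQ_{>0}$, and suppose that $B=B(\sum c_sm_s\ell_s)$ is a lattice sphere. Then $\sum c_s\lambda_s\in\Lambda$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{realize}(\ref{r2}) and (C) to an integral multiple of $(c_s)$, and scale back. This identifies $\sum c_s\lambda_s$ with the class of the symplectic form of $(M,\omega)\to B$.

Let $B^\circ$ be the nonsingular locus, and $M^\circ$ its preimage. Since $B^\circ$ is an open surface, $M^\circ\to B^\circ$ has a Lagrangian section, from which we measure the angles $\theta_i$. Over a chart of the lattice atlas, take the trivial line bundle with connection
$$d-2\pi i(x_1d\theta_1+x_2d\theta_2).$$
Linear changes of coordinates preserve the connection. Translation by $n\in\bZ^2$ changes it by the gauge transformation $e^{2\pi i\,n\cdot\theta}$, and these satisfy the cocycle condition. We get a line bundle on $M^\circ$ with Chern form $\omega$. So $\omega$ has integral periods on $H_2(M^\circ,\bZ)$.

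A class in $\delta^\perp$ has intersection number zero with every singular fiber. As these fibers are irreducible, the exact sequence of $(M,M^\circ)$ shows that it comes from $H_2(M^\circ,\bZ)$. Thus $\sum c_s\lambda_s$ pairs integrally with the unimodular lattice $\Lambda$.
\end{proof}

\section{An example with twenty colors}\label{sec:example}

We look for one family of integral-affine spheres which contains lattice spheres of all areas $2k$, and which deforms in all twenty directions.

\begin{example}[A sphere with a neck]\label{neck}
Take two triangles, and in each, glue together the two non-horizontal sides:
\begin{align*}
&{\rm conv}\{(0,0),\,(1,0),\,(0,1)\}&&\textrm{glued by }(x,y)\mapsto(x+1-y,\,y),\\
&{\rm conv}\{(\tfrac12,0),\,(\tfrac32,0),\,(1,-1)\}&&\textrm{glued by }(x,y)\mapsto(x+1+y,\,y).
\end{align*}
Each becomes a disk with boundary $\bR/\bZ$. Join the disks along this equator, using integral translations. The result is a sphere of area $2$, with transition maps in $\SL_2(\bZ)\ltimes\bZ^2$. It has $I_1$ singularities at the points $0$ and $\frac12$ of the equator.

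The poles $(0,1)$ and $(1,-1)$ are lattice points, with isomorphic cones. At the first, the rays $(0,-1)$ and $(1,-2)$ form a pseudofan with self-intersections $(-4,-1)$. This is the pseudofan of a rational elliptic surface with a nodal fiber, blown up at the node. After further corner blow-ups, this pair is the blow-up of a toric pair at $11$ smooth boundary points \cite[Prop.~1.3]{ghk}.

So each polar cone is obtained from $\bR^2$ by cutting along $11$ rays, possibly coinciding, and regluing by unit shears. Start the cuts at distinct rational points of their rays, close to the pole, instead of at the pole. These nodal slides replace the pole by $11$ singularities of type $I_1$. The shears fix a lattice point, so the transition maps remain integral. We obtain a lattice sphere $B_0$ with $24$ singular points.

Choose a small, rational, piecewise linear function $g$ on $\bR/\bZ$ which is negative near $0$ and positive near $\frac12$. Its graph passes below the end of the upper seam, and above the end of the lower seam. So for small rational $\epsilon>0$, the sphere $B_0$ contains the nonsingular annulus
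$$\{g(x)\leq y\leq g(x)+\epsilon\}\subset\bR/\bZ\times\bR.$$
For $w>-\epsilon$, define $B_w$ by changing the width of this annulus to $\epsilon+w$, translating the charts above it by $(0,w)$. Then $B_w$ has area $2+2w$. It is a lattice sphere for every integer $w\geq0$.
\end{example}

\begin{lemma}\label{twenty}
There are a polygonal sphere, a $20$-dimensional $\bQ$-vector space $W$ of length functions on it, and $p,f\in W$, such that:
\begin{enumerate}
\item the area form is nondegenerate on $W$,
\item $f\geq0$, and each $P(f)$ is a point or a primitive segment,
\item for $w>-\epsilon/2$, we have $p+wf>0$ and $B(p+wf)\simeq B_w$.
\end{enumerate}
In particular, $\langle p,p\rangle=2$, $\langle p,f\rangle=1$, and $\langle f,f\rangle=0$.
\end{lemma}

\begin{proof}
Triangulate $B=B_{-\epsilon/2}$ by embedded rational triangles. We require the vertex set $V$ to contain the singular points, and the $1$-skeleton to contain a closed curve $\gamma$ in the interior of the annulus, which is a graph over $\bR/\bZ$. Let $\cT$ be the local system of rational tangent vectors on $B\setminus V$.

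Let $Z$ be the space of $\cT$-valued $1$-cochains summing to zero around every triangle. It contains the cochain $\zeta_0$ of edge vectors. Any $\zeta\in Z$ assigns a signed area to each triangle, and the sum is a quadratic form on $Z$. Under the identification $Z=H^1_c(B\setminus V,\cT)$, this form is the cup product followed by $\det\colon\cT\otimes\cT\to\bQ$. By Poincar\'e duality, its rank is the dimension of
$${\rm im}\big(H^1_c(B\setminus V,\cT)\to H^1(B\setminus V,\cT)\big)=H^1(\bS^2,j_*\cT),$$
where $j$ is the inclusion. The local system has no invariant vector, since otherwise the $24$ local monodromies would be the same shear, and their product would be nontrivial. It is self-dual, so $H^0$ and $H^2$ of $j_*\cT$ vanish. The Euler characteristic of $j_*\cT$ is $2\cdot2-24$. Hence the form has rank $20$.

Varying $\zeta$ changes the slopes of the edges, so we modify the triangulation. Bend each edge slightly at a rational point near its midpoint, making it a path of two segments with independent directions. The triangles become simple hexagons, and $\gamma$ remains a graph. A vector $\zeta(e)$ is uniquely a combination of the two directions on $e$. So each $\zeta$ near $\zeta_0$ defines hexagons with the same slopes. Their total area equals that of the triangles, since the contributions of a bend to its two sides cancel.

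Next, from each reflex vertex of a hexagon, draw a segment of rational slope which divides the angle into two angles less than $\pi$. Stop when it first meets a side or an earlier segment. Choose the slopes generally, so that these endpoints are distinct and are not vertices. All cells are now convex. For $\zeta$ near $\zeta_0$, segments with the same slopes cut the deformed hexagons in the same pattern. All edge lengths are rational linear functions of $\zeta$, positive at $\zeta_0$.

Finally, cut along $\gamma$ and insert, for each of its edges, the parallelogram spanned by that edge and $(0,h)$. For $\zeta=\zeta_0$ and $h>0$, this gives a polygonal structure on $B_{h-\epsilon/2}$. We have thus defined a linear map from $Z\oplus\bQ$ to length functions on one polygonal sphere, and the area form has rank at least $20$ on its image.

Let $p$ and $f$ be the images of $(\zeta_0,\epsilon/2)$ and $(0,1)$. They satisfy (2) and (3), and their products are read off from the area of $B_w$. They span a nondegenerate plane. Let $W$ be the sum of this plane and a nondegenerate $18$-dimensional subspace of its orthogonal complement.
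\end{proof}

\begin{proposition}\label{cover}
There is a Kulikov model $X\to\Delta^{20}$ whose monodromy vectors form a basis of $\Lambda_\bQ$, such that the open cone $\sigma=\sum_s\bR_{>0}\lambda_s$ satisfies
$$O(\Lambda)\cdot\sigma=\{x\in\Lambda_\bR:x^2>0\}.$$
\end{proposition}

\begin{proof}
Choose $19$ vectors $y_2,\dots,y_{20}$ which span $\{p,f\}^\perp\subset W$ and sum to zero. Take them so small that the length functions $p-\frac{\epsilon}{4}f+y_s$ are positive. Let $\ell_s$ be positive integral multiples of these, and let $\ell_1=f$. The $\ell_s$ form a basis of $W$.

Theorem \ref{realize} gives a Kulikov model $X\to\Delta^{20}$. Since $W$ is nondegenerate of dimension $20$, the map
$$\iota\colon W\to\Lambda_\bQ,\qquad m_s\ell_s\mapsto\lambda_s$$
is a bijective isometry. For every integer $k\geq1$, the length function
$$p+(k-1)f=\Big(k-1+\frac{\epsilon}{4}\Big)f+\frac1{19}\sum_{s=2}^{20}\Big(p-\frac{\epsilon}{4}f+y_s\Big)$$
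has positive coefficients in our basis. So its image $x_k$ lies in $\sigma$. Since $B_{k-1}$ is a lattice sphere, Proposition \ref{integral} gives $x_k\in\Lambda$. Then $\iota(f)=x_2-x_1$ is also integral, and
$$x_k^2=2k,\qquad x_k\cdot\iota(f)=1.$$
Thus $\sigma$ contains a primitive vector of every positive even norm. The lattice $\Lambda$ is unimodular and contains two orthogonal hyperbolic planes, so $O(\Lambda)$ is transitive on primitive vectors of a given norm, by Eichler's criterion \cite[Prop.~3.3]{ghs}. This handles all rational rays.

Now suppose that $x^2>0$ and the line $\bR x$ is not rational. The connected stabilizer $H\simeq SO^0(1,18)$ of $x$ is generated by unipotent elements, and is a maximal connected subgroup of $SO^0(2,18)$. By Ratner's orbit closure theorem \cite{ratner}, either $O(\Lambda)x$ is dense in the hyperboloid of vectors of norm $x^2$, or $H\cap O(\Lambda)$ is a lattice in $H$. In the second case, this lattice is Zariski dense in $H$ by Borel's density theorem. Its fixed space $\bR x$ would then be rational. So the orbit is dense, and meets $\sigma$.
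\end{proof}

\begin{remark}
The singular locus of $X_0$ in color $1$ is a cycle of curves, dual to the neck. In each other color, it is dual to a triangulation of the sphere. All of these loci are connected. So by \cite[Prop.~3.17(5)]{engel}, $\Delta^{20}$ is the entire smoothing component of $X_0$, and $X_0$ is rigid among $d$-semistable surfaces of its combinatorial type.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ as in Proposition \ref{cover}. Expand the holomorphic term of (\ref{canonical}) in the basis $\lambda_s$, and absorb it into the coordinates. After shrinking, we get coordinates $q_s=u_s\cdot(\textrm{unit})$ in which
$$z=\frac1{2\pi i}\sum_s\lambda_s\log q_s.$$

We first prove (\ref{m3}). Identify the second cohomology of a fiber of $Y$ with that of $X$, matching the classes $\delta,\delta'$. Every $g\in O(\Lambda)$ extends to an isometry of this lattice fixing $\delta,\delta'$. Choose $N$ with $N\Lambda\subset\bigoplus\bZ\lambda_s$, and make the base change $t_j\mapsto t_j^N$. Now $\mu_j\in N\Lambda$.

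By Proposition \ref{cover}, the open sets $\{c:g(\sum c_j\mu_j)\in\sigma\}$, for $g\in O(\Lambda)$, cover $\bR_{\geq0}^r\setminus\{0\}$. By compactness of the simplex, there is a regular fan subdividing $\bR_{\geq0}^r$, each of whose cones lies, apart from the origin, in one of these sets. Take the corresponding toric modification.

On the chart of a maximal cone, with coordinates $\tau_1,\dots,\tau_r$ and isometry $g$, the period $z_Y$ of $Y$ satisfies
$$g(z_Y)=\sum_s\lambda_s\Big(h_s(\tau)+\frac1{2\pi i}\sum_j a_{sj}\log\tau_j\Big),$$
where $a_{sj}\in\bZ_{>0}$ and the $h_s$ are holomorphic. Define $\varphi$ by
$$q_s=e^{2\pi i\,h_s(\tau)}\prod_j\tau_j^{a_{sj}}.$$
All $q_s$ vanish on the fiber over $0$, so $\varphi$ maps a neighborhood of that fiber in the chart to $\Delta^{20}$. The isometry $g$ matches the periods and the monodromies of $Y$ and $\varphi^*X$. This proves (\ref{m3}). The case $r=1$ is (\ref{m1}), and uses only the rational rays in Proposition \ref{cover}.

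For (\ref{m2}), let $X'\to\Delta$ be a Kulikov model resolving $\varphi^*X$, and let $\psi$ be the isometry from the variation of Hodge structure of $Y$ to that of $X'$. Let $h$ be the polarization of $Y$. Choose $t_0\in\Delta^*$ very general, so that all classes in ${\rm NS}(Y_{t_0})$ remain of type $(1,1)$ under parallel transport. The monodromy acts unipotently on this lattice and fixes $h$, whose orthogonal complement is definite. So it acts trivially.

Therefore $-1$ and the reflections in roots of ${\rm NS}(Y_{t_0})$ are automorphisms of the variation of Hodge structure. Composing $\psi$ with these, we may assume that $\psi(h)$ is ample on $X'_{t_0}$.

By the invariant cycle theorem for Kulikov models \cite[Sec.~3]{fs}, a multiple of $\psi(h)$ extends to $H^2(X',\bZ)$. Its image in the line bundle $R^2\pi_*\cO_{X'}$ vanishes on $\Delta^*$, hence on $\Delta$. So it is the class of a line bundle on $X'$. This bundle is ample on one fiber, and therefore on all fibers outside a closed discrete subset of $\Delta$. After shrinking, $\psi$ takes an ample class to an ample class over every point of $\Delta^*$. By the Torelli theorem for families \cite{br}, it is induced by an isomorphism $Y\simeq X'|_{\Delta^*}$.
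\end{proof}

\begin{proof}[Proof of Theorem \ref{gram}]
If $m^2G=(\lambda_s\cdot\lambda_r)$, then a complement to the radical in the span of the $\lambda_s$ is isometric to $\bQ^S/\ker G$. This proves necessity.

Conversely, suppose this space embeds in $\Lambda_\bQ\simeq W$. We get vectors $w_s\in W$ with Gram matrix $G$ and nondegenerate span. Let $x_s=w_s/\sqrt{G_{ss}}$, fix a color $1\in S$, and write $x_s=c_sx_1+y_s$ with $y_s\perp x_1$. For $\eta<1$, we have
$$|c_s-1|<\eta,\qquad|\langle y_s,y_r\rangle|<4\eta.$$
The $y_s$ span a nondegenerate real space $E$ of dimension at most $19$. Choose among them a basis of $E$ of maximal volume. By Cramer's rule, every $y_s$ has coordinates of absolute value at most $1$ in this basis.

Let $x_0=p/\sqrt2$, and fix orthonormal coordinates on $x_0^\perp\simeq\bR^{1,18}$. Diagonalize the Gram matrix of our basis of $E$ by an orthogonal matrix. Its eigenvalues are $O(\eta)$. So there is an isometric embedding $E\to x_0^\perp$ under which all $y_s$ have coordinates $O(\sqrt\eta)$, with an absolute implied constant. By Witt's theorem, it extends to an element of $O(W_\bR)$ sending $x_1$ to $x_0$. This isometry moves every $x_s$ to within $O(\sqrt\eta)$ of $x_0$.

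Since $x_0$ is a positive length function, so are the images of all $w_s$, once $\eta$ is smaller than an absolute constant. The group $O(W_\bQ)$ is dense in $O(W_\bR)$, as both are generated by reflections. So we may take the isometry rational. Clear denominators and apply Theorem \ref{realize}, using its last assertion to make the scale factors of all colors equal.
\end{proof}

\end{document}
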